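\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\on}{\operatorname}
\newcommand{\gr}{\on{gr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\coker}{\on{coker}}
\newcommand{\Log}{\on{Log}}
\newcommand{\val}{\on{val}}
\newcommand{\ad}{\on{ad}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}

\title[Vologodsky integration with coefficients]{Vologodsky integration with coefficients on semistable curves}
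\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz and Litt identified Vologodsky's parallel transport for unipotent connections on a semistable curve with Berkovich--Coleman transport along a canonical path in the dual graph. We remove the unipotence hypothesis, allowing iterated extensions of pure log $F$-isocrystals. Vologodsky's conditions then have a solution exactly when the parabolic cohomology of the coefficients satisfies weight--monodromy, and the solution is unique. It is obtained from Berkovich--Coleman transport and the holonomy of an explicit piecewise rational $1$-form on the dual graph. When the coefficients have no residues at the nodes, existence is decided by a twisted graph Laplacian, and the formula of Katz and Litt holds in its original form. This applies to iterated integrals of modular forms of all weights $\geq2$ at primes dividing the level.
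\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-adic integration}

On a curve with good reduction, Coleman \cite{Col} used Frobenius to fix the constants of integration in different residue discs. Besser \cite{Bes} recast his iterated integrals as parallel transport along a Frobenius-invariant path. There are two extensions to bad reduction. Berkovich--Coleman integration \cite{CdS,Berk} is local, but depends on a path in the dual graph. Vologodsky integration \cite{Vol} depends only on the endpoints, but is defined by a global condition on the monodromy operator.

For single integrals the two theories were compared in \cite{BZ,KRZB}. Katz and Litt \cite{KL} proved the comparison for all iterated integrals: Vologodsky's path is the Berkovich--Coleman lift of the element of the completed path space of the graph along which the combinatorial iterated integrals of \cite{CK} vanish. The $\ell$-adic counterpart of this path is used by Betts and Dogra \cite{BD}.

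These results concern unipotent connections. Many integrands, however, take values in a connection with reductive monodromy. For instance, a modular form of weight $k+2$ is a $1$-form with values in the $k$th symmetric power of the Gauss--Manin connection. Single integrals of this kind were studied by Coleman \cite{Col2}. Iterated ones are governed by the relative completion of the fundamental group \cite{Hain}. For good reduction, Kantor \cite{Kan} studied the Frobenius-invariant paths of the relative completion; see also \cite{CZ}. We know of no earlier construction of Vologodsky's path for the relative completion, or of a comparison theorem for it. We give both.

\subsection{Berkovich--Coleman and Vologodsky integration with coefficients}

Let $K=\overline{\mathbb Q}_p$, with a fixed branch $\Log$ of the logarithm. Let $X/K$ be a smooth proper connected curve with a finite set of punctures $D$, and put $X^\circ=X\setminus D$. Fix a semistable model with dual graph $\Gamma$. A \emph{coefficient system} $\cS$ is a semisimple tensor category of connections on $X^\circ$ whose simple objects are pure log $F$-isocrystals of weight $0$ (Definition~\ref{d:coeff}). Let $\cC$ consist of all regular singular connections that are iterated extensions of objects of $\cS$. These extensions need not carry Frobenius structures.

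For $a,b\in X^\circ(K)$, let $\Pi(a,b)$ be the space of natural transformations $E_a\to E_b$, for $E\in\cC$. It has a Frobenius $\varphi$, a monodromy operator $N$ and a weight filtration $W$ (Section~\ref{s:paths}). Let $\chi$ be the natural transformation on $\cS$ that is $1$ on the trivial connection and $0$ on the other simple objects. A \emph{Vologodsky path} is an element $\gamma_{ab}\in\Pi(a,b)$ such that
\begin{equation}\label{e:vol}
\gamma_{ab}|_{\cS}=\chi,\qquad \varphi\gamma_{ab}=\gamma_{ab},\qquad N^r\gamma_{ab}\in W_{-r-1}\quad(r\geq1).
\end{equation}
If $\cS$ consists of the trivial connections, these are Vologodsky's conditions.

The weight filtration on a stalk $E_x$ of a mixed log $F$-isocrystal has a canonical splitting $s_x\colon\gr^WE_x\to E_x$, which we recall in Section~\ref{s:split}.

\begin{theorem}\label{t:exist}
Vologodsky paths exist for all $a,b$ if and only if, for every simple $V\in\cS$, the parabolic cohomology $\Hp(V)$ satisfies weight--monodromy, that is, it is pure of weight $1$. In that case:
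\begin{enumerate}
\item the paths are unique, and $\gamma_{bc}\circ\gamma_{ab}=\gamma_{ac}$;
\item every object of $\cC$ is a quotient of an admissible mixed log $F$-isocrystal, and on any such isocrystal $\gamma_{ab}=s_b\,\chi\,s_a^{-1}$.
\end{enumerate}
\end{theorem}

So the comparison problem is to express $s_b$ in terms of $s_a$ and Berkovich--Coleman transport. Let $t$ be the coordinate along an edge of $\Gamma$. In the frame given by the canonical splitting, write the monodromy operator as $N_0+\sum_{j\geq2}\delta_j$ and the residue of the connection as $\sum_{j\geq0}\rho_j$, where terms with index $j$ lower the $W$-degree by $j$. Let $N^+$ be the raising operator of the $\mathfrak{sl}_2$-triple containing $N_0$. These are rational functions of $t$, obtained by linear algebra from the data on that edge.

\begin{theorem}\label{t:general}
Let $E$ be any mixed log $F$-isocrystal, and let $\gamma$ be a Berkovich--Coleman path from $a$ to $b$. Then
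\[
\gamma\circ s_a=s_b\circ\on{Hol}_\gamma(\eta),\qquad
\eta=[N^+,\rho_1]\,dt+\sum_{j\geq2}\frac{[dN^+,\delta_j]}{j-1},
\]
where $\on{Hol}_\gamma(\eta)$ is the parallel transport of $d-\eta$ on $\gr^WE$.
\end{theorem}

This theorem needs no hypothesis on cohomology. The terms with $j\geq2$ have no counterpart in the unipotent theory.

Call $\cS$ \emph{crystalline} if its objects have no residues at the nodes. Residues at the punctures are allowed. In this case Section~\ref{s:comb} attaches a graph Laplacian $\Delta_V$ to each $V\in\cS$, and defines combinatorial iterated integrals with coefficients.

\begin{theorem}\label{t:comb}
Let $\cS$ be crystalline. Vologodsky paths exist for all $a,b$ if and only if $\Delta_V$ is invertible for every nontrivial simple $V\in\cS$. In that case there is a unique combinatorial path $\overline\gamma_{ab}$ that restricts to $\chi$ and along which all combinatorial iterated integrals of positive length vanish, and
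\[
\gamma_{ab}=\BC(\overline\gamma_{ab}).
\]
\end{theorem}

For trivial coefficients the condition is empty, and we recover the theorem of Katz and Litt. The condition holds for modular curves, with any power of $p$ in the level, and for unitary local systems on $\Gamma$. It fails for a pure coefficient of rank one on a curve of genus two (Section~\ref{ss:examples}). Thus the extension of Vologodsky's theorem to all pure coefficients is false. We do not prove that the condition of Theorem~\ref{t:exist} holds for all coefficients of geometric origin. That is a form of the weight--monodromy conjecture; compare \cite{EK}.

\subsection{Frobenius, monodromy and canonical splittings}

Katz and Litt compute the powers of $N$ on a lifted path. We instead differentiate the canonical splitting along an edge (Proposition~\ref{p:ode}). The splitting goes back to Deligne, and its use in constructing paths comes from \cite{Vol} and from Betts and Litt \cite{BL}. Its continuity at the vertices is a statement of the same kind as the $\mathrm{SL}(2)$-orbit theorems of Kato, Nakayama and Usui \cite{KNU}; we prove the case we need. Our description of Frobenius and monodromy by gluing follows Coleman and Iovita \cite{CI}.

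\part{Graphs and combinatorial integration}

\section{Combinatorial iterated integrals with coefficients}\label{s:comb}

\subsection{Definitions}

Let $\Gamma$ be a finite connected graph whose closed edges have positive rational lengths $\ell_e$. Half-open edges are ignored in this section. We write $e=vw$ for an oriented edge and $\overline e$ for its reverse.

Suppose given a semisimple Tannakian category $\cS_v$ over $K$ for each vertex, and a fiber functor $\psi_e$ on $\cS_v$ for each $e=vw$. A \emph{local system} on $\Gamma$ is a family of objects $E_v\in\cS_v$ with isomorphisms $\theta_e=\theta_{\overline e}^{-1}\colon\psi_eE_v\to\psi_{\overline e}E_w$. Let $\cS$ be a semisimple Tannakian category, fully embedded in the tensor category of local systems. Let $\cT$ consist of the iterated extensions of its objects.

A \emph{basepoint} is either a fiber functor on some $\cS_v$, or a point at distance $t$ from $v$ along $e=vw$, with fiber functor $\psi_e$. A \emph{combinatorial path} is a natural transformation between two such functors on $\cT$.

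For $V\in\cS$, use $\theta_e$ to identify the two fibers at $e$. Let $C^0(V)=\bigoplus_v\Hom(\one,V_v)$. Let $C^1(V)$ be the space of families $\eta(e)\in\psi_eV$ with $\eta(\overline e)=-\eta(e)$. If $P_v$ is the projection of $V_v$ onto its trivial isotypic component, put
\[
df(vw)=\frac{f_w-f_v}{\ell_{vw}},\qquad d^*\eta(v)=\sum_{e=vw}P_v\eta(e),\qquad \Delta_V=d^*d .
\]
The \emph{tropical $1$-forms} with values in $V$ are the elements of $\Omega^1(\Gamma,V)=\ker d^*$. Call $V$ \emph{nondegenerate} if
\[
C^1(V)=\Omega^1(\Gamma,V)\oplus dC^0(V).
\]
The trivial object is nondegenerate, by positivity over $\mathbb Q$. If $V$ is simple and nontrivial, then $d$ is injective, so $V$ is nondegenerate exactly when $\Delta_V$ is invertible.

Let $V=V_0\oplus\dots\oplus V_n$ in $\cS$, and let $\eta\in C^1(V^\vee\otimes V)$ strictly raise the index. Define $V^\eta\in\cT$ by replacing $\theta_e$ with $\theta_e\exp(\ell_e\eta(e))$. We identify the fibers of $V^\eta$ with those of $V$, by the identity at vertices and by $\exp(t\eta(e))$ at distance $t$ along $e$.

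\begin{definition}
Let $\eta_i\in\Omega^1(\Gamma,V_{i-1}^\vee\otimes V_i)$, and let $\overline\gamma$ be a combinatorial path from $a$ to $b$. The \emph{combinatorial iterated integral} $\int_{\overline\gamma}\eta_1\cdots\eta_n$ is the block $V_{0,a}\to V_{n,b}$ of the action of $\overline\gamma$ on $V^{\eta_1+\dots+\eta_n}$.
\end{definition}

Along a single edge it equals $\ell_e^n\,\eta_n(e)\cdots\eta_1(e)/n!$, as in \cite{CK}.

\subsection{The canonical path}

\begin{proposition}\label{p:canpath}
Suppose that all objects of $\cS$ are nondegenerate. There is a unique combinatorial path $\overline\gamma_{ab}$ that restricts to $\chi$ on $\cS$ and along which all iterated integrals of positive length vanish. It acts as $\chi$ on $V^\eta$ whenever $\eta$ is a tropical $1$-form.
\end{proposition}

\begin{proof}
First, every $E\in\cT$ is isomorphic to some $V^\eta$ with $\eta$ tropical. Filter $E$ with graded pieces $V_i\in\cS$. Splitting the filtration at each vertex writes $E$ as $V^\eta$ for some cochain $\eta$. Change the splittings by $\exp(f)$, where $f\in C^0(V^\vee\otimes V)$ raises the index by $j$. This changes the degree $j$ part of $\eta$ by $df$ and leaves the parts of smaller degree alone. By nondegeneracy we can make each part tropical in turn.

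Next, for tropical $\eta$ and $\eta'$, every morphism $V^\eta\to V'^{\eta'}$ comes from a morphism $V\to V'$ intertwining $\eta$ and $\eta'$. Passing to internal Homs, it suffices to show that a global section $f$ of $V^\eta$ satisfies $df=\eta f=0$. We have $f_w=\exp(\ell_e\eta(e))f_v$. Write $f^i$ for the component in $V_i$, and suppose $df^i=(\eta f)^i=0$ for $i<m$. Then
\[
df^m=(\eta f)^m=\sum_{i<m}\eta^{mi}f^i .
\]
Each $f^i$ on the right is a global section of $V_i$, so the right side is tropical. By nondegeneracy both sides vanish.

Hence letting $\chi$ act on every such $V^\eta$ defines a natural transformation on $\cT$, and it has the required properties. Conversely, a path with those properties acts as $\chi$ on $V^\eta$ when $\eta$ raises the index by exactly one. Every $V^\eta$ is a quotient of an object of this kind, namely $\bigoplus_iV_{\geq i}$ twisted by the maps $\eta\colon V_{\geq i}\to V_{\geq i+1}$. This gives uniqueness.
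\end{proof}

\part{Frobenius and monodromy}

\section{Canonical splittings}\label{s:split}

\subsection{Mixed modules}

A \emph{module} is a finite-dimensional vector space in characteristic zero, graded by integer \emph{weights}, with an operator $N$ that lowers weights by $2$. We write $Y$ for the grading operator. A module is \emph{pure of weight $w$} if $N^r$ maps weight $w+r$ isomorphically onto weight $w-r$ for all $r\geq0$. It is \emph{mixed} if it has an increasing filtration $W$ by submodules with each $\gr^W_w$ pure of weight $w$.

By Jordan normal form, every module is a direct sum of pure ones. There is no nonzero morphism from a pure module to one of smaller weight. Purity is preserved by tensor products, duals, summands, and extensions in a fixed weight. Filtered morphisms of mixed modules are strict, with mixed kernel and cokernel. For this and the next lemma, see \cite[\S2]{BL}.

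\begin{lemma}\label{l:lift}
Let $F$ be mixed. An element of $\gr_0^WF$ of weight $0$ that is killed by $N$ has a unique lift $x\in W_0F$ of weight $0$ with $N^rx\in W_{-r-1}F$ for all $r\geq1$.
\end{lemma}

We call $x$ the \emph{canonical lift}. The canonical lift of the identity in $\Hom(\gr^WF,F)$ is the \emph{canonical splitting} $s$. It is compatible with filtered morphisms, tensor products and duals, and it computes all canonical lifts. It is unchanged when $N$ is rescaled.

Let $N_0$ be the operator induced on $\gr^WF$, and let $H=Y-w$ on $\gr_w^WF$. By purity these extend to an $\mathfrak{sl}_2$-triple $(N^+,H,N_0)$. Among splittings that preserve weights, $s$ is characterized by
\begin{equation}\label{e:normal}
s^{-1}Ns=N_0+\sum_{j\geq2}\delta_j,\qquad \delta_j\text{ of $W$-degree }-j,\qquad [N^+,\delta_j]=0 .
\end{equation}
Indeed, such a splitting exists by successive conjugation, because $\End(\gr^WF)=\ker\ad N^+\oplus\on{im}\ad N_0$. Each $\delta_j$ is then a highest weight vector of $H$-weight $j-2$; in particular there is no term with $j=1$. So for $j>0$ the part of $s^{-1}e^{uN}se^{-uN_0}$ of degree $-j$ is a polynomial in $u$ of degree less than $j$. This is the condition of Lemma~\ref{l:lift}.

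\subsection{Variation along an edge}

Fix $F$, $Y$ and $W$. Let $N'$ and $R$ be commuting operators that preserve $W$ and lower weights by $2$. Put $N(t)=N'+tR$, and suppose that $F$ is mixed for some value of $t$. The canonical splitting $s(t)$ is then rational in $t$, and it is regular wherever $F$ is mixed. Write $s^{-1}Rs=\sum_{j\geq0}\rho_j$ with $\rho_j$ of $W$-degree $-j$. A dot denotes $d/dt$.

\begin{proposition}\label{p:ode}
We have
\[
-s^{-1}\dot s=[N^+,\rho_1]+\sum_{j\geq2}\frac{[\dot N^+,\delta_j]}{j-1}.
\]
\end{proposition}

\begin{proof}
Write $\se=\ad N^+$ and $\sff=\ad N_0$. Say that an endomorphism has \emph{type $\leq m$} if it lies in a sum of irreducible $\mathfrak{sl}_2$-representations of highest weight at most $m$. Bounds on types add under brackets. Put $A=s^{-1}\dot s=\sum_{j\geq1}A_j$ and $n=s^{-1}N(t)s$. Then $A_j$ has $H$-weight $j$, while $\rho_j$ has $H$-weight $j-2$. With $\rho=\sum\rho_j$ we have
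\[
\rho=\dot n+[A,n],\qquad [n,\rho]=0 .
\]

In degree $0$ these give $\rho_0=\dot N_0$ and $\sff\dot N_0=0$, so $\dot N_0$ is a lowest weight vector of weight $-2$. Differentiating $[N^+,N_0]=H$ gives $\sff\dot N^+=\se\dot N_0$. Since $\sff$ is injective in positive weights, $\dot N^+=\frac12\se^2\dot N_0$. This is a highest weight vector.

In degree $-1$ they give $\rho_1=-\sff A_1$ and $\sff\rho_1=0$. Hence $A_1=-\se\rho_1$, and both $A_1$ and $\rho_1$ have type $\leq1$.

Let $j\geq2$, and suppose that $A_i$ and $\rho_i$ have type $\leq i$ for $1\leq i<j$. Write $\equiv$ for congruence modulo type $\leq j-2$. The two equations give
\[
\rho_j\equiv\dot\delta_j-\sff A_j,\qquad \sff\rho_j+[\delta_j,\dot N_0]\equiv0 .
\]
The element $Q=[\dot N^+,\delta_j]$ is a highest weight vector of weight $j$, so $\se\sff Q=jQ$ and $\se^2\sff^2Q=2j(j-1)Q$. Differentiating $\se\delta_j=0$ gives $\se\dot\delta_j=-Q$. Also $\se^2[\delta_j,\dot N_0]=-2Q$. It follows that
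\[
\dot\delta_j\equiv-\frac{\sff Q}{j},\qquad [\delta_j,\dot N_0]\equiv-\frac{\sff^2Q}{j(j-1)} .
\]
Substituting, we find $\sff^2\bigl(A_j+Q/(j-1)\bigr)\equiv0$. The element in parentheses has weight $j$, so it has no component of type $\leq j-2$. Since $\sff^2$ is injective in weight $j$, we get $A_j=-Q/(j-1)$. In particular $A_j$ and $\rho_j$ have type $\leq j$, which completes the induction.
\end{proof}

\subsection{Limits at a vertex}

\begin{lemma}\label{l:limit}
Let $(F,Y',N',W)$ be mixed, with canonical splitting $s'$. Let $\mathfrak s=(R^+,H',R_0)$ be an $\mathfrak{sl}_2$-triple of endomorphisms of this mixed module. Let $R=R_0+\sum_{m\geq2}R_m$, where $R_m$ preserves $W$, commutes with $N'$, has $Y'$-degree $-m$, and is a highest weight vector of weight $m-2$ for $\mathfrak s$. Put $Y=Y'+H'$, and suppose that $(F,Y,N'+tR,W)$ is mixed for some $t$.
\begin{enumerate}
\item The splitting $s(t)$ is regular at $0$, and $s(0)=s'$.
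\item If $R_mW_i\subset W_{i-m}$ for all $i$ and $m$, then $s(t)$ is constant and $\rho_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $G=\Hom(\gr^WF,F)$ has the same structure as $F$. Conjugation by $\tau^{H'}$ takes $N(\tau^2)$ to
\[
\widetilde N=N'+R_0+\sum_{m\geq2}\tau^mR_m .
\]
Let $G_k$ be the part of $G$ of type $\leq k$ for $\mathfrak s$. It is mixed for $(Y,N'+R_0)$, since on each graded piece this pair comes from two commuting $\mathfrak{sl}_2$-triples. The space
\[
L=G_0\oplus\prod_{k\geq2}\tau^kG_{k-2}\subset G[[\tau]]
\]
is stable under $\widetilde N$. It is an inverse limit of mixed modules, and it has $G_0$ as a quotient. So the canonical lift of the identity in $L$ has constant term $s'$. By uniqueness over the field of Laurent series, this lift is $\tau^{H'}s(\tau^2)$. Finally, $\tau^{-H'}$ maps $\tau^kG_{k-2}$ into $\tau^2G[\tau]$ and fixes $s'$. Hence $s(t)=s'+O(t)$.

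(2) Up to a shift of $Y'$ and $W$ by $m$, the operator $R_m$ is an endomorphism of the mixed module $(F,Y',N',W)$. In the frame $s'$ it is therefore homogeneous of $W$-degree $-m$, and it commutes with $N'^+$. Likewise $\mathfrak s$ has degree $0$ and commutes with each $\delta'_j$. Thus
\[
N(t)=(N'_0+tR_0)+\sum_{j\geq2}(\delta'_j+tR_j)
\]
satisfies \eqref{e:normal}, with $N^+=N'^++t^{-1}R^+$.
\end{proof}

Recall that a \emph{relative monodromy filtration} for a nilpotent operator $R$ on $(F,W)$ is a filtration $L$ with $RL_i\subset L_{i-2}$ that induces on each $\gr^W_wF$ the monodromy filtration centered at $w$.

\begin{lemma}\label{l:adm}
Let $(R^+,H',R_0)$ be an $\mathfrak{sl}_2$-triple acting on a filtered space $(F,W)$. Let $R=R_0+\sum_{m\geq2}R_m$, where $R_m$ lowers $W$ and is a highest weight vector of weight $m-2$. Then $R$ has a relative monodromy filtration if and only if $R_mW_i\subset W_{i-m}$ for all $i$ and $m$.
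\end{lemma}

\begin{proof}
Split $W$ by a grading $Z$ that commutes with the triple. Let $L'$ be the increasing filtration defined by $Z+H'$, and let $R_{(j)}$ be the part of $R$ of $Z$-degree $-j$. The stated condition says that $R_{(j)}$ has $H'$-weights $\leq j-2$ for all $j\geq1$. If it holds, $L'$ is a relative monodromy filtration.

Conversely, a relative monodromy filtration has the form $gL'$, where $g-1$ lowers $W$. Suppose inductively that $g-1$ lowers $W$ by $j$, and let $z$ be its part of degree $-j$. The part of $g^{-1}Rg$ of degree $-j$ is $R_{(j)}+[R_0,z]$, and it has $H'$-weights $\leq j-2$. The two terms lie in the complementary spaces $\ker\ad R^+$ and $\on{im}\ad R_0$, so each has $H'$-weights $\leq j-2$. In particular $z$ has $H'$-weights $\leq j$, so it preserves $L'$. Replace $g$ by $g(1+z)^{-1}$ and continue.
\end{proof}

\section{Isocrystals on semistable curves}

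\subsection{Semistable connections}

Each object below is defined over a finite extension of $\mathbb Q_p$, with residue field $\mathbb F_q$, which we enlarge freely. Frobenius means the linear $q$-power Frobenius. Fix $\iota\colon K\cong\mathbb C$. The weight of a Frobenius eigenvalue $\alpha$ is $2\log_q|\iota\alpha|$, and we grade by generalized eigenspaces.

We take a semistable model with smooth components $X_v$, in which the punctures reduce to distinct smooth points. The graph $\Gamma$ has a half-open edge for each puncture. Let $U_v\subset X_v$ be the complement of the nodes and punctures. An edge $e$ leaving $v$ corresponds to an annulus or punctured disc $A_e$. Choose a coordinate $z$ on $A_e$ such that $t=\val z$ ranges over $(0,\ell_e)$ and tends to $0$ at $v$.

A regular singular connection $E$ on $X^\circ$ is \emph{semistable} if it defines an overconvergent isocrystal $E_v$ on each $U_v$ and is unipotent on each $A_e$. This property passes to subquotients, tensor products and regular singular extensions.

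For $y\in U_v$, let $\psi_yE$ be the space of horizontal sections on the residue disc. For the point $y\in X_v$ corresponding to $e$, let $\psi_yE=\psi_eE$ be the space of horizontal sections over $\mathcal O(A_e)[\Log z]$. It carries the \emph{residue} $R_e=\partial/\partial\Log z$. Evaluation identifies $\psi_yE$ with the fiber $E_x$ at any point $x\in X^\circ(K)$ above $y$.

Unipotent connections on $A_e$, or on any open subannulus, are equivalent to pairs $(\psi_e,R_e)$. So by gluing and GAGA, a semistable connection is the same as a family of overconvergent isocrystals $E_v$ with unipotent local monodromy, together with isomorphisms
\[
\theta_e=\theta_{\overline e}^{-1}\colon\psi_eE_v\to\psi_{\overline e}E_w,\qquad \theta_eR_e=-R_{\overline e}\,\theta_e ,
\]
for the closed edges $e=vw$.

This description gives two tensor functors. The first is Frobenius pullback $\varphi^*$, which is an autoequivalence on each $U_v$ \cite{Laz}. Pulling back sections identifies $\psi_y\varphi^*E_v$ with $\psi_yE_v$ and multiplies residues by $q$. We glue the $\varphi^*E_v$ by the same maps $\theta_e$.

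The second is the infinitesimal Dehn twist. With $\epsilon^2=0$, define $TE$ by gluing the isocrystals $E_v[\epsilon]$ by $\theta_e(1+\epsilon\ell_eR_e)$. We identify $(TE)_x$ with $E_x[\epsilon]$, by the identity above $U_v$ and by $1+\epsilon tR_e$ on $A_e$.

\begin{lemma}\label{l:pullback}
Let $\pi\colon X'\to X$ be a finite morphism that extends to the models, with $\pi^{-1}D\subset D'$. Then $\pi^*$ commutes with $\varphi^*$ and with $T$, by isomorphisms that are the identity on fibers.
\end{lemma}

\begin{proof}
Such isomorphisms are unique, so the question is local on $X'$. On a component that is not contracted, the assertion is the functoriality of Frobenius. The other components, and the annuli, map into a residue disc or annulus of $X$. There $E$ has horizontal sections $\exp(R\Log z)$, with $R=0$ on an unpunctured disc. If $R\neq0$, put $h=\pi^*z$. For a lift $\phi$ of Frobenius, $\Log(\phi^*h/h^q)$ is analytic. So both $\varphi^*\pi^*E$ and $\pi^*\varphi^*E$ are the connection with horizontal sections $\exp(qR\Log h)$. For $T$, use $1+\epsilon\val(h)R$. The function $\val h$ is constant above each $U'_v$, and its slope on an annulus is the factor by which $\pi^*$ multiplies $R$.
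\end{proof}

\subsection{Weights and Coleman paths}\label{ss:weights}

We use the following results on an overconvergent isocrystal $V$ on $U_v$ with unipotent local monodromy.

\begin{itemize}
\item[(a)] Its cohomology is finite-dimensional and satisfies Poincar\'e duality. The group $H^1_c(U_v,V)$ classifies extensions of $\one$ by $V$ together with splittings on the boundary annuli. There is a Frobenius-compatible exact sequence
\[
H^1_c(U_v,V)\to H^1(U_v,V)\to\bigoplus_e\coker R_e(-1)\to H^2_c(U_v,V).
\]
See \cite{Crew}.
\item[(b)] Suppose that $V$ has a Frobenius structure that is pointwise pure of weight $w\in\mathbb Z$. Then the isocrystal $V$ is semisimple, $H^1_c(U_v,V)$ has integer weights $\leq w+1$, and $(\psi_eV,R_e)$ is a pure module of weight $w$. An iterated extension of such $F$-isocrystals is called \emph{mixed}. It has a functorial weight filtration $M$, for which morphisms are strict. See \cite{Crew,Ked,AC}.
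\end{itemize}

By (b), a mixed $F$-isocrystal $E$ gives a mixed module $(\psi_yE,R_y,M)$ at every $y\in X_v$, where $R_y=0$ for $y\in U_v$. Write $c_y$ for its canonical splitting.

Let $\cC_v$ consist of the isocrystals with unipotent local monodromy whose simple constituents admit pure Frobenius structures. Let $\cS_v$ consist of its semisimple objects. The next proposition is Coleman integration with coefficients; compare \cite{Bes,Kan}.

\begin{proposition}\label{p:coleman}
There is an exact functor $E\mapsto E^{\mathrm{ss}}$ from $\cC_v$ to $\cS_v$, which is the identity on $\cS_v$, with natural isomorphisms $c_y\colon\psi_yE^{\mathrm{ss}}\to\psi_yE$ for $y\in X_v$. On a mixed $F$-isocrystal these are $\gr^ME$ and the canonical splittings.
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be mixed, and let $B$ be the space of all horizontal maps $E\to E'$. The evaluation $B\otimes E\to E'$ is a morphism of mixed $F$-isocrystals, so it commutes with canonical splittings. Thus for $f\in B$ the maps $c_y^{-1}fc_y$ are the fibers of one horizontal map $\gr^ME\to\gr^ME'$. It remains to show that every object of $\cC_v$ is a quotient of a mixed one, since we can then extend by cokernels.

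Consider the objects with constituents in a fixed finite set and with bounded Loewy length. By (a), the functor $\psi_y$, for $y\in U_v$, is represented on this subcategory by an object $P$. Every object of the subcategory is a quotient of a power of $P$. Frobenius preserves the subcategory and the functor, so $P$ is an $F$-isocrystal. Its radical layers are sums of pure simple objects tensored with multiplicity spaces. These spaces are subquotients of tensor products of fibers and duals of $\Ext^1$ groups of pure objects, so they have integer weights. Hence $P$ is mixed.
\end{proof}

\subsection{Coefficient systems}

We write log $F$-isocrystals in terms of gluing data. A \emph{log $F$-isocrystal} is a semistable connection $E$ with an isomorphism $\varphi^*E\cong E$ and morphisms of $F$-isocrystals $N_v\colon E_v\to E_v(-1)$ such that
\[
N_w=N_v+\ell_eR_e\quad\text{on }\psi_eE,\qquad e=vw .
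\]
This relation says that the maps $1+\epsilon N_v$ give an isomorphism $E[\epsilon]\cong TE$. The \emph{stalk} at $x$ is $E_x$ with its Frobenius and with the operator $N_v$ if $x$ lies above $U_v$, or $N_v+tR_e$ if $x\in A_e$.

We call $E$ \emph{pure} of weight $w$ if all its stalks are. We call it \emph{mixed} if it has a filtration $W$ with each $\gr^W_wE$ pure of weight $w$. In that case $E_v$ is a mixed $F$-isocrystal, as one sees by refining $W$ with the monodromy filtration of $N_v$.

\begin{definition}\label{d:coeff}
A \emph{coefficient system} is a full subcategory $\cS$ of semisimple semistable connections, closed under sums, summands, tensor products, duals and $\varphi^*$, with the following property. Each simple $V\in\cS$ has the structure of a pure log $F$-isocrystal of weight $0$, and is pure at the punctures as well. The latter means that, for a half-open edge $e$ at $v$, the $i$th graded piece of $\psi_eV$ for the monodromy filtration of $R_e$ is pure of weight $i$ under $N_v$.
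\end{definition}

Suppose that a simple $V$ has $R_e=0$ on all closed edges. Then the $N_v$ glue to a nilpotent endomorphism of $V$, so they vanish. Hence each $V_v$ is pointwise pure and semisimple, and the condition at the punctures follows from (b). In particular, a crystalline coefficient system fits into the setting of Section~\ref{s:comb}.

\section{Path spaces}\label{s:paths}

\subsection{The Frobenius and monodromy operators}

Fix a coefficient system $\cS$. For $\gamma\in\Pi(a,b)$, define $\varphi$ and $N$ by
\[
\gamma_{\varphi^*E}=(\varphi^{-1}\gamma)_E,\qquad \gamma_{TE}=\gamma_E+\epsilon(N\gamma)_E .
\]
Then $\varphi$ respects composition, $N$ is a derivation, and $N\varphi=q\varphi N$. For a log $F$-isocrystal $E\in\cC$, naturality shows that $\Pi(a,b)\to\Hom(E_a,E_b)$ commutes with $\varphi$ and $N$.

The operator $N$ kills the paths that come from a single $U_v$. The path along $A_e$ from $t_1$ to $t_2$, given by the identity of $\psi_e$, is fixed by $\varphi$, and $N$ sends it to $(t_2-t_1)R_e$. For trivial coefficients these are the rules established in \cite{KL}.

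Let $J\subset\Pi$ consist of the paths that vanish on $\cS$. Here and below, ideals and their products are taken to be closed. With $V,V'$ running over the simple objects,
\begin{align*}
(\Pi/J)(a,b)&=\prod_V\Hom(V_a,V_b),\\
(J/J^2)(a,b)&=\prod_{V,V'}\Hom(V_a,V'_b)\otimes H^1(V^\vee\otimes V')^\vee,
\end{align*}
where $H^1(V)=\Ext^1(\one,V)=H^1_{\mathrm{dR}}(X^\circ,V)$. These identifications respect $\varphi$ and $N$. On $H^1$, Frobenius is induced by $\varphi^*$, and $N$ is defined by $T\xi=\xi-\epsilon N\xi$.

\subsection{Parabolic cohomology}

Let $\Hp(V)\subset H^1(V)$ consist of the extensions that split on each punctured disc.

\begin{lemma}\label{l:cohom}
Let $V\in\cS$ be simple.
\begin{enumerate}
\item The weights of $\Hp(V)\oplus\Hp(V^\vee)$ are symmetric about $1$.
\item If $V$ has no residues on closed edges, then $\Hp(V)$ is pure of weight $1$ if and only if $V$ is nondegenerate.
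\end{enumerate}
\end{lemma}

\begin{proof}
The gluing description and (a) give a Frobenius-stable filtration of $\Hp(V)$ with graded pieces
\begin{gather*}
\coker\Bigl(\bigoplus_vH^0(U_v,V)\to\bigoplus_e\ker R_e\Bigr),\qquad
\bigoplus_v\on{im}\bigl(H^1_c(U_v,V)\to H^1(U_v,V)\bigr),\\
\ker\Bigl(\bigoplus_e\coker R_e(-1)\to\bigoplus_vH^2_c(U_v,V)\Bigr),
\end{gather*}
where $e$ runs over the closed edges. Duality on the $U_v$ pairs these perfectly into $K(-1)$ with the pieces for $V^\vee$, in the opposite order. This proves (1).

In case (2) the pieces have weights $0$, $1$ and $2$, by (b). The first is $C^1(V)/dC^0(V)$ and the last is $\Omega^1(\Gamma,V)(-1)$. The twist $T$ changes the gluing of an extension by $\epsilon\ell_e$ times its residue. So, up to sign, $N$ is the natural map from the last piece to the first; compare \cite{CI,CCDI}.
\end{proof}

\subsection{The weight filtration}

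A filtered object $(E,W)$ of $\cC$ is \emph{admissible} if $\gr^WE\in\cS$ and the residue at each puncture has a relative monodromy filtration. Let $W_{-n}\Pi(a,b)$ consist of the paths that lower the filtration by $n$ on every admissible object.

This filtration is multiplicative, and $W_{-1}=J$. It is stable under $\varphi$ and $N$, because $\varphi^*$ and $T$ preserve admissibility. For trivial coefficients, the proof below shows that it is generated by $J$ in degree $-1$ and by the residues at the punctures in degree $-2$. So it is then the usual weight filtration.

\begin{proposition}\label{p:mixed}
Suppose that $\Hp(V)$ is pure of weight $1$ for every simple $V\in\cS$. Then $\Pi(a,b)$ is an inverse limit of mixed modules. Every object of $\cC$ is a quotient of an admissible mixed log $F$-isocrystal.
\end{proposition}

\begin{proof}
Suppose first that $D\neq\varnothing$. Choose a finite set of basepoints that contains $a$, $b$ and a point of each punctured disc. Let $\Lambda$ be the sum of the path spaces between these points, and let $\Lambda_0=\Lambda/J$. Then $\cC$ is the category of finite-dimensional continuous $\Lambda$-modules.

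Since $X^\circ$ is an affine curve, $\Ext^2$ vanishes in $\cC$. Choose an algebra section $\Lambda_0\to\Lambda$ that preserves the idempotents of the basepoints. By the structure theory of complete hereditary algebras, $\Lambda$ is the completed tensor algebra over $\Lambda_0$ of any closed sub-bimodule of $J$ complementary to $J^2$.

\emph{Generators.} For each puncture $e$, regard $R_e$ as an element of $\Lambda$. Complete its image in $\Lambda_0$ to a triple $(R_e^+,H_e,R_{e,0})$. After conjugating the section at that basepoint, we may assume that
\[
R_e=R_{e,0}+\sum_{m\geq2}R_{e,m},
\]
where $R_{e,m}\in J$ is a highest weight vector of weight $m-2$. Let $Q_m$ be the closed sub-bimodule generated by the $R_{e,m}$.

Consider the simple bimodule attached to a pair $V,V'$. A map to it from $Q_m$ is determined by the images of the $R_{e,m}$, which are highest weight vectors of weight $m-2$ in $\psi_e(V^\vee\otimes V')$. A map to it from $J/J^2$ is a class in $H^1(V^\vee\otimes V')$. The values of this class on the $R_{e,m}$ are the components of its residues in $\coker R_e\cong\ker R_e^+$.

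By the residue exact sequence, the only constraint on these residues is orthogonality to the horizontal sections of $V\otimes V'^\vee$. This constraint involves only $m=2$. Hence $\prod_{m\geq3}Q_m$ injects into $J/(J^2+Q_2)$. So we can choose a complement $\prod_{m\geq1}Q'_m$ to $J^2$ with
\[
Q'_m=Q_m\ \ (m\geq3),\qquad Q'_2\subset Q_2\subset Q'_2+J^2 .
\]

\emph{The filtration.} Let $W'$ be the multiplicative filtration in which $Q'_m$ has degree $-m$. By Lemma~\ref{l:adm}, $R_{e,m}\in W_{-m}$, so $W'\subset W$. We also have $R_{e,m}\in W'_{-m}$. By the same lemma, the finite-dimensional quotients of the left module $\Lambda$ are admissible for $W'$. Applying an element of $W_{-n}$ to $1\in\Lambda$ gives $W\subset W'$. Thus $W=W'$.

\emph{Purity.} The dual filtration on $H^1(V^\vee\otimes V')$ has $W_1=\Hp$. For $m\geq2$, the space $W_m$ consists of the classes whose residues have $H_e$-weights $\leq m-2$. The piece $\gr_m^W$ is then
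\[
\bigoplus_e\gr_{m-2}\coker R_e(-1),
\]
except that for $m=2$ and $V=V'$ it is the kernel of a morphism from this module to $K(-1)$. By Definition~\ref{d:coeff}, it is pure of weight $m$.

For $m=1$, write $V^\vee\otimes V'=\bigoplus V''\otimes B_{V''}$ with $V''$ simple. The module $V''_x\otimes B_{V''}$ is pure of weight $0$. So is $B_{V''}$, which is a summand of its tensor product with $(V''_x)^\vee$. By hypothesis, $\Hp(V^\vee\otimes V')$ is therefore pure of weight $1$.

Now filter $\gr^W_{-n}\Pi(a,b)$ by the powers of $J$. Since $\Lambda$ is a tensor algebra, the graded pieces are products of the modules
\[
\Hom(V_{0,a},V_{k,b})\otimes\bigotimes_{i=1}^k\bigl(\gr^W_{m_i}H^1(V_{i-1}^\vee\otimes V_i)\bigr)^\vee,\qquad \sum m_i=n .
\]
These are pure of weight $-n$. Restrict to the objects with constituents in a finite Frobenius-stable set, and divide by some $W_{-n}$. This gives finite-dimensional mixed quotients $P_b$ of $\Pi(a,b)$, whose inverse limit is $\Pi(a,b)$.

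As $b$ varies, the $P_b$ are the fibers of an admissible object $P\in\cC$. The operators $\varphi$ and $N$ are compatible with composition, so they give isomorphisms $\varphi^*P\cong P$ and $P[\epsilon]\cong TP$. Thus $P$ is a mixed log $F$-isocrystal. Every object of $\cC$ is a quotient of a power of some $P$.

\emph{The proper case.} If $D=\varnothing$, then $W_{-n}=J^n$. Add a puncture above a smooth point, which leaves $\Hp$ unchanged. Let $\Pi'$ denote the new path spaces, and let $x$ lie in the punctured disc. The residue $R\in W_{-2}\Pi'(x,x)$ has weight $-2$ and is killed by $N$. Moreover, $\Pi(a,b)$ is the cokernel of
\[
\Pi'(x,b)\mathbin{\widehat\otimes}\Pi'(a,x)(1)\longrightarrow\Pi'(a,b),\qquad \beta\otimes\alpha\mapsto\beta R\alpha .
\]
This is a limit of filtered morphisms of mixed modules, so the cokernel is mixed for the quotient filtration. The filtration on $\Pi'$ is generated by $J$ and $R$, so the quotient filtration is the $J$-adic one. We conclude as before.
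\end{proof}

\part{Integration}

\section{Berkovich--Coleman integration}

\subsection{Paths}

A \emph{Berkovich--Coleman path} is a composite of steps of two kinds.
\begin{enumerate}
\item A step along an edge $e$, from $t_1$ to $t_2$, acts as the identity of $\psi_e$. The endpoints of the edge are allowed.
\item A step across $X_v$, from $y$ to $y'$, acts as $c_{y'}\,g\,c_y^{-1}$. Here $g\colon\psi_y\to\psi_{y'}$ is a natural transformation on $\cS_v$.
\end{enumerate}
For unipotent connections and $g=1$, the second kind is Besser's Frobenius-invariant path. The composites are then the usual Berkovich--Coleman paths \cite{KL}.

In Theorem~\ref{t:general}, the holonomy $\on{Hol}_\gamma(\eta)$ is defined as follows. A step of the first kind acts on $\psi_e\gr^WE$ by $S(t_2)$, where $dS=\eta S$ and $S(t_1)=1$. A step of the second kind acts on the connection $\gr^WE$ as above. It is part of the theorem that $S$ is rational, with no pole at a rational point of the edge.

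If $\cS$ is crystalline, Proposition~\ref{p:coleman} gives an exact functor
\[
\cC\to\cT,\qquad E\mapsto E^{\BC}=(E_v^{\mathrm{ss}},\,c_{\overline e}^{-1}\theta_ec_e).
\]
A point of $X^\circ(K)$ gives a basepoint on $\Gamma$; a point in a punctured disc gives the basepoint $\psi_e$ at the adjacent vertex. The \emph{Berkovich--Coleman lift} $\BC(\overline\gamma)\in\Pi(a,b)$ of a combinatorial path is its action on $E^{\BC}$, transported to $E$ by the maps $c_y$.

\subsection{The comparison for arbitrary coefficients}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Consider $\gr^ME_v$, with its grading $Y'$ by $M$-degree, the operator $N_v$, and the filtration $W$. For $y\in U_v$, the map $c_y$ identifies its fiber with the stalk of $E$, which is mixed. All three structures are horizontal. So every fiber is mixed, and the canonical splittings commute with the Tannakian groupoid of $\cS_v$. They therefore form a morphism of isocrystals
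\[
s_v\colon\gr^M\gr^WE_v\to\gr^ME_v .
\]
For $x$ above $y\in U_v$, we have $s_x=c_y\,s_v\,c_y^{-1}$.

Let $e$ be an edge leaving $v$, and identify $\psi_eE$ with $\psi_e\gr^ME_v$ by $c_e$. Apply \eqref{e:normal} to the mixed module $(\psi_eE,R_e,M)$. It gives $R_e=R_0+\sum_{m\geq2}R_m$ and a triple $(R^+,Y-Y',R_0)$. The steps of $W$ are subobjects of this mixed module, and $N_v$ is a morphism to its Tate twist. By functoriality, the triple and the $R_m$ preserve $W$ and commute with $N_v$. So Lemma~\ref{l:limit} applies, and $s(t)$ is regular at $t=0$ with value $c_e\,s_v\,c_e^{-1}$.

Since $g$ commutes with $s_v$, each step of the second kind intertwines the splittings at its two ends. A step of the first kind acts in the frames $s(t)$ by $S(t_2)$, where $S(t)=s(t)^{-1}s(t_1)$. By Proposition~\ref{p:ode}, $dS=\eta S$.
\end{proof}

\section{Vologodsky integration}

\subsection{Existence and uniqueness}

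\begin{proof}[Proof of Theorem~\ref{t:exist}]
Suppose that weight--monodromy holds. The element $\chi\in\gr_0^W\Pi(a,b)$ is fixed by $\varphi$ and killed by $N$. By Proposition~\ref{p:mixed} and Lemma~\ref{l:lift}, it has a canonical lift $\gamma_{ab}$. Since $\varphi\gamma_{ab}$ has the same defining properties, $\gamma_{ab}$ is fixed by $\varphi$. It is thus the unique solution of \eqref{e:vol}. By the Leibniz rule, a composite of solutions is a solution. This proves (1).

For an admissible mixed $E$, the map $\Pi(a,b)\to\Hom(E_a,E_b)$ is a filtered morphism, so it preserves canonical lifts. The canonical lift of $\chi$ in the target is $s_b\chi s_a^{-1}$. With Proposition~\ref{p:mixed}, this proves (2).

Conversely, suppose that Vologodsky paths exist, but that $\Hp(V)$ is not pure of weight $1$ for some simple $V$. By Lemma~\ref{l:cohom}(2), $V$ is nontrivial and $\Gamma$ has a closed edge, so every $U_v$ is affine. By Lemma~\ref{l:cohom}(1), after replacing $V$ by $V^\vee$ if necessary, $\Hp(V)$ has a pure summand of weight $j\geq2$. Take $j$ maximal, and let $B$ be the sum of the pure summands of weight $j$. It is independent of the decomposition, so it is stable under Frobenius.

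Let
\[
0\to V\to E\to B\otimes\one\to0
\]
be the tautological extension. Its class is fixed by $\varphi$ and killed by $N$. It has no nontrivial automorphisms as an extension, since $\Hom(\one,V)=0$. So $E$ is a mixed log $F$-isocrystal, of weights $0$ and $j$. We show that it splits, which is absurd.

The extension splits on the punctured discs. So $E$ is also admissible for the filtration with $V$ in degree $0$ and $B$ in degree $1$. Hence $W_{-2}\Pi$ acts on $E$ as zero. It follows that $\gamma_{xx}$ commutes with $\varphi$ and $N$ on $E_x$. It kills $V_x$ and induces the identity on $B$, so it splits the stalk. Thus $\delta_j=0$ at every point.

We also have $\rho_1=0$, because $j\geq2$. By Proposition~\ref{p:ode}, $s(t)$ is constant on every edge. It commutes with $N_v+tR_e$ for all $t$, so it is a horizontal splitting over $A_e$ compatible with $\varphi$ and $N_v$. By (a), these splittings give for each $v$ a morphism of modules
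\[
\lambda\colon B\to H^1_c(U_v,V),
\]
where $N$ acts on the target through $N_v$.

The module $B$ is generated by elements $x$ of weight $j+r$ with $N^{r+1}x=0$, for $r\geq0$. Since $H^0_c$ vanishes on $U_v$, a class killed by $N_v^{r+1}$ comes from $H^1_c(U_v,\ker N_v^{r+1})$. As $V$ is pure of weight $0$, this kernel has pointwise weights $\leq r$. By (b), its $H^1_c$ has weights $\leq r+1<j+r$. Hence $\lambda=0$.

So the splittings on the annuli extend over every $U_v$, and they glue to a splitting of $E$.
\end{proof}

\begin{definition}
Suppose that Vologodsky paths exist. Let $V_0=\one$ and $V_1,\dots,V_n\in\cS$, and let $\omega_i$ be logarithmic $1$-forms with values in $V_{i-1}^\vee\otimes V_i$. Give $\bigoplus V_i$ the connection $\nabla-\sum\omega_i$. The \emph{Vologodsky integral} $F_n(b)=\int_a^b\omega_1\cdots\omega_n$ is the component of $\gamma_{ab}(1)$ in $V_{n,b}$.
\end{definition}

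Parallel transport between sufficiently close points is fixed by $\varphi$ and killed by $N$. By uniqueness, $F_n$ is therefore locally analytic, with $\nabla F_n=\omega_nF_{n-1}$. It is independent of the model, by Lemma~\ref{l:pullback} applied to the identity of $X$.

\subsection{The comparison with the combinatorial canonical path}

\begin{proof}[Proof of Theorem~\ref{t:comb}]
The criterion for existence follows from Theorem~\ref{t:exist} and Lemma~\ref{l:cohom}(2). When it holds, Proposition~\ref{p:canpath} gives $\overline\gamma_{ab}$. By Theorem~\ref{t:exist}(2), it suffices to show that $\BC(\overline\gamma_{ab})=s_b\chi s_a^{-1}$ on an admissible mixed log $F$-isocrystal $E$.

Put $G=\gr^WE$. Then $G=\bigoplus V\otimes B_V$, with $V$ simple and $B_V$ constant. So each $G_v$ is a direct sum of pointwise pure $F$-isocrystals, and $s_v$ is an isomorphism $G_v\to E_v^{\mathrm{ss}}$.

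On a half-open edge, the operators $R_m$ with $m\geq2$ in the proof of Theorem~\ref{t:general} vanish on $G$. By admissibility and Lemma~\ref{l:adm}, $R_m$ lowers $W$ by $m$. By Lemma~\ref{l:limit}(2), $s(t)$ is constant there and $\rho_1=0$.

On the closed edges, each $\psi_eV$ has weight $0$, with zero residue and zero monodromy. So the triple $(N^+,H,N_0)$ acts only on the factors $B_V$, and $N^+$ comes from one global endomorphism of $G$. In particular $dN^+=0$, and $\eta=[N^+,\rho_1]\,dt$.

Since $\rho_0=0$ on these edges, $\rho_1$ is the residue of the extensions $W_iE/W_{i-2}E$, and it is independent of $t$. These extensions are parabolic, by what we showed on half-open edges. By the proof of Lemma~\ref{l:cohom}, their residues form a tropical $1$-form. As $\ad N^+$ is a morphism in $\cS$, the cochain $\eta=[N^+,\rho_1]$ is tropical too.

Proposition~\ref{p:ode} now gives $s(t)=s(0)\exp(-t\eta(e))$ on each closed edge. Thus the maps $s_v$ form an isomorphism $G^\eta\to E^{\BC}$, which induces $s_x$ on the fiber at every $x$. By Proposition~\ref{p:canpath}, $\overline\gamma_{ab}$ acts on $G^\eta$ as $\chi$. Hence $\BC(\overline\gamma_{ab})$ acts on $E$ as $s_b\chi s_a^{-1}$.
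\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{example}[Modular curves]
Let $m\geq3$ be prime to $p$. Let $X$ be any connected curve between $X(mp^n)$ and $X(m)$, punctured at the cusps. Let $\cS$ consist of the sums of the symmetric powers $V_k$ of the Gauss--Manin connection. On the smooth model of $X(m)$ these are pure log $F$-isocrystals, which we twist to weight $0$ and pull back by Lemma~\ref{l:pullback}.

By Tate uniformization, the preimage in $X$ of the residue disc of a cusp is a disjoint union of discs, each containing one cusp. Choose a semistable model of $X$ that maps to the smooth model of $X(m)$ and has these as residue discs. The annuli of its nodes then map into unpunctured residue discs, so $\cS$ is crystalline.

Let $k\geq1$, and suppose $\Delta_{V_k}f=0$. A component that is not contracted carries a cusp, where the residue of $V_k$ is a single Jordan block. The semisimple isocrystal $(V_k)_v$ is therefore simple, and $f_v=0$ at such a vertex.

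On a connected union of contracted components, $V_k$ is constant and the gluing maps are the identity. There $f$ is an ordinary harmonic function that vanishes at the adjacent uncontracted vertices. The Dirichlet Laplacian is definite over $\mathbb Q$, so $f=0$.

Thus Theorem~\ref{t:comb} applies. It defines and computes path-independent iterated integrals of modular forms of all weights $\geq2$ on $X$, Eisenstein series included.
\end{example}

\begin{example}[Representations of $\pi_1(\Gamma)$]
A semisimple representation of $\pi_1(\Gamma)$ gives a connection that is trivial on every component. With the identity as Frobenius, it generates a crystalline coefficient system. If the representation is unitary under $\iota$, then
\[
\langle\Delta_Vf,f\rangle=-\sum_e\ell_e\|df(e)\|^2
\]
for every object $V$ of this system. So Vologodsky paths exist.

On the other hand, take a Mumford curve of genus two whose graph has two vertices joined by three edges of length $1$. Let $V$ have rank one, with gluing constants $1$, $-6$ and $15$. Their sum is $10$ and the sum of their inverses is $9/10$, so
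\[
\det\Delta_V=\det\begin{pmatrix}-3&9/10\\10&-3\end{pmatrix}=0 .
\]
Hence \eqref{e:vol} has no solution for some endpoints, although $V$ is pure. Failures of weight--monodromy for abstract pure coefficients were found in the $\ell$-adic setting by Lu and Zheng \cite{LZ}.
\end{example}

\begin{example}[Residues along an edge]
In Theorem~\ref{t:comb}, the splitting is polynomial in $t$ on each edge. The following local computation shows why Theorem~\ref{t:general} requires rational functions. Consider a family of Tate curves $\mathbf G_m/Q^{\mathbb Z}$ over an annulus, with a section $Z$. The associated mixed module has a basis $x_0,x_1,x_2$ of weights $0,0,-2$, with $W_{-1}=\langle x_1,x_2\rangle$, $W_{-2}=0$, and
\[
Nx_0=\val(Z)\,x_2,\qquad Nx_1=\val(Q)\,x_2 .
\]
The canonical lift of $x_0$ is $x_0-\frac{\val Z}{\val Q}x_1$. This corresponds to the familiar abelian logarithm $\Log Z-\frac{\val Z}{\val Q}\Log Q$. For $Q=pz$ and $Z=p$, with $\val p=1$, the correction factor is $1/(1+t)$.
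\end{example}

\end{document}
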